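# A Simple Near-Linear Symbolic Algorithm for Graphs and Markov Decision Processes with Fairness Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong fairness (Streett) objective asks that every kind of request raised infinitely often is also granted infinitely often. Chatterjee, Henzinger, Loitzenbauer, Oraee, and Toman (CAV 2018) proved that graphs and Markov decision processes with $n$ vertices and $m$ edges can be analyzed against such objectives in $O(n\sqrt{m\log n})$ symbolic steps. We give a short, self-contained proof of their theorem, with the stronger bound $O(n\log^2 n)$. Our algorithm is deterministic and stores $O(\log n)$ sets. It rests on a five-line procedure that finds a top strongly connected component in $O(d\log n)$ steps whenever one with at most $d$ vertices exists. The same procedure gives the maximal end-component decomposition in $O(n\log n)$ steps.

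## 1 Introduction

This paper gives a simpler proof of the main theorem of Chatterjee, Henzinger, Loitzenbauer, Oraee, and Toman [8], by means of a different and asymptotically faster algorithm. We recall the problem before describing what changes.

*Models and Specification.* Reactive systems are modeled by graphs or, when some transitions are random, by Markov decision processes (MDPs). A Streett objective lists $k$ pairs of requests and grants. A run satisfies it if each request that recurs forever is matched by a grant that recurs forever. The task is to find the states from which the objective can be met, along some path in a graph or with probability 1 in an MDP.

*Explicit vs Symbolic Algorithms.* A symbolic algorithm cannot read the edge list. It manipulates sets of vertices and learns about edges by asking for all predecessors or all successors of a set. Each such query is one symbolic step.

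*Previous Results.* The main theorem of [8] states that the task can be solved in $O(n\sqrt{m\log n})$ symbolic steps, for graphs and for MDPs. The same paper computes maximal end-components (MECs) in $O(n\sqrt m)$ steps. Its algorithms record the vertices that have lost edges. When these are few, they search from all of them in lock-step. When they are many, they recompute all strongly connected components (SCCs) with the linear-step algorithm of [11].

Chatterjee, Dvořák, Henzinger, and Svozil [6] later used separators and contraction to obtain $\widetilde O(n^{1.5})$ steps, with $\widetilde O(\sqrt n)$ stored sets, for MECs and for parity objectives. The MEC algorithm of [2] is fast in practice and has an $O(n^2)$ bound. Near-linear time is known for explicit algorithms [5]. We know of no earlier improvement of the symbolic Streett bound. Even for graphs with one pair, $\Omega(n)$ symbolic steps are necessary [4].

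*Our Contributions.*

- We prove the three bounds in Table 1. Since $m\ge n$, each implies the corresponding bound of [8]. The algorithms use only operations allowed in [8] and store $O(\log n)$ sets.
- The proof needs no record of lost edges, no lock-step search, no threshold between two regimes, and no SCC or MEC decomposition as a subroutine. One recursion serves both graphs and MDPs. It also performs the final almost-sure reachability computation. No result of the cited papers is assumed.

**Table 1.** Numbers of symbolic steps.

| Problem | Previous | This work | Reference |
|---|---|---|---|
| Graphs with Streett | $O(n\sqrt{m\log n})$ [8] | $O(n\log^2 n)$ | Theorem 5 |
| MDPs with Streett | $O(n\sqrt{m\log n})$ [8] | $O(n\log^2 n)$ | Theorem 7 |
| MEC decomposition | $O(n\sqrt m)$ [8], $\widetilde O(n^{1.5})$ [6] | $O(n\log n)$ | Theorem 6 |

*Technical Contribution.* The new ingredient is Lemma 2, which finds a small top SCC without being told where to look. It thins the vertex set until the survivors are far apart, so that one search from all survivors does the work of a separate search from each. The thinning is a directed version of the ruling-set construction of Awerbuch, Goldberg, Luby, and Plotkin [1] from distributed computing.

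The remaining ideas are known. Splitting off a top or bottom SCC and charging the smaller side is the scheme of Henzinger and Telle [12], also used in [7, 8]. Searching for that SCC with a doubling size bound appears in the explicit algorithm of [7]. Interleaving the removal of escaping random vertices with that of unanswered requests comes from [3, 8]. The role of end-components is classical [9, 10]. Handling smaller subproblems first to save space is standard (cf. [13]).

## 2 Definitions

### 2.1 Basic Problem Definitions

*MDPs and Graphs.* An MDP $P$ has a directed graph $G=(V,E)$ with $n\ge2$ vertices and $m$ edges. The vertices are divided into player-1 vertices $V_1$ and random vertices $V_R$. Each random vertex carries a probability distribution whose support is its set of successors. A graph is an MDP with $V_R=\emptyset$.

Every vertex has a successor, so $m\ge n$. (If dead ends are admitted and count as losing, the proofs are unchanged, and discarding isolated vertices gives $n\le 2m$.)

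*Plays, Strategies, and Objectives.* A play $\omega$ is an infinite path, and $\mathrm{Inf}(\omega)$ is the set of vertices it visits infinitely often. A strategy chooses the next edge after each finite path ending in $V_1$. Given pairs $(L_i,U_i)$ of vertex sets, $1\le i\le k$, call $X\subseteq V$ *good* if, for every $i$,
$$X\cap U_i=\emptyset\ \Longrightarrow\ X\cap L_i=\emptyset .$$
A play $\omega$ satisfies the *Streett objective* if $\mathrm{Inf}(\omega)$ is good. The *almost-sure winning set* consists of the vertices from which some strategy satisfies the objective with probability 1. For a graph this is the *winning set*, the set of vertices at which some satisfying play starts.

*Symbolic Model.* Edges are accessed only through $\mathsf{Pre}(Z)$ and $\mathsf{Post}(Z)$, the sets of vertices with an edge to, respectively from, a vertex of $Z$. As in [8], bounds on *symbolic steps* count these two operations. The *set operations* are union, intersection, difference, comparison, cardinality, and $\mathsf{Pick}(Z)$, which returns an arbitrary element of $Z$.

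An algorithm with unlimited storage could read the whole graph one vertex at a time [4]. We therefore also bound the number of set operations and the number of sets stored besides the input.

### 2.2 Basic Concepts Related to the Algorithmic Solution

*Strongly Connected Components.* We write $G[S]$ for the subgraph induced by $S$. An SCC of $G[S]$ is *top* if no edge of $G[S]$ enters it and *bottom* if none leaves it. An SCC may be a single vertex without a loop.

*Bounded Searches.* For fixed $S$, let $\mathrm{dist}(u,v)$ be the length of a shortest path from $u$ to $v$ in $G[S]$, or $\infty$ if there is none. For $Z\subseteq S$ put
$$\mathsf{Fwd}_r(Z)=\{v\in S:\mathrm{dist}(z,v)\le r\text{ for some }z\in Z\},$$
$$\mathsf{Bwd}_r(Z)=\{v\in S:\mathrm{dist}(v,z)\le r\text{ for some }z\in Z\}.$$
The first set is obtained by repeating $Z\gets Z\cup(\mathsf{Post}(Z)\cap S)$ for $r$ rounds, and the second likewise with $\mathsf{Pre}$.

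*Separating Family.* Number the vertices $0,\dots,n-1$. For each of the $\lceil\log_2 n\rceil$ bit positions, put into a family $\mathcal Y$ the set of vertices with bit 0 there and the set with bit 1. Then
$$\text{for all } u\ne v \text{ there is } Y\in\mathcal Y \text{ with } u\in Y \text{ and } v\notin Y. \tag{1}$$
We build $\mathcal Y$ once, by picking the vertices one at a time. This takes $O(n\log n)$ set operations and no symbolic steps. If vertices are already encoded by $O(\log n)$ Boolean variables, the literals can serve as $\mathcal Y$.

*End-Components.* An *end-component* is a set $X$ such that $G[X]$ is strongly connected and has an edge, and all successors of random vertices of $X$ lie in $X$. A MEC is an inclusion-maximal end-component.

*Bad Vertices.* We collect all reasons for discarding a vertex of $S$ in one set:
$$\mathsf{Bad}(S)=\bigl(S\setminus\mathsf{Pre}(S)\bigr)\ \cup\ \bigl(S\cap V_R\cap\mathsf{Pre}(V\setminus S)\bigr)\ \cup\bigcup_{i:\,U_i\cap S=\emptyset}(L_i\cap S).$$
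Computing it takes two symbolic steps and $O(k+1)$ set operations.

**Lemma 1 (Bad Vertices).** *(a) No good end-component $X\subseteq S$ meets $\mathsf{Bad}(S)$. (b) If $S\neq\emptyset$, $G[S]$ is strongly connected, and $\mathsf{Bad}(S)=\emptyset$, then $S$ is a good end-component.*

*Proof.* (a) Each vertex of $X$ has a successor in $X$, and each random one has all its successors there. If $U_i$ misses $S$, then it misses $X$, and hence so does $L_i$.

(b) The three parts of $\mathsf{Bad}(S)$ are empty. In order, this shows that $G[S]$ has an edge, that no random vertex has an edge leaving $S$, and that $S$ is good. ∎

## 3 Symbolic Divide-and-Conquer with Ruling Sets

This section shows how to split a set along an SCC, at a cost governed by the smaller side.

*Thinning the Start Vertices.* We begin with all of $S$ as start vertices. A start vertex that is reachable from another one can be dropped, since every top SCC still keeps a start vertex. For each $Y\in\mathcal Y$, one search lets the start vertices inside $Y$ eliminate the nearby ones outside $Y$. By (1), the survivors are far apart.

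*Recognizing a Top SCC.* Let $K$ consist of the vertices that are close to the survivors in both directions. As the survivors are far apart, each vertex of $K$ lies on a short closed walk through a single survivor. One more search, from $S\setminus K$, detects the survivors whose part of $K$ can be entered from outside. The other survivors lie in top SCCs.

```
Procedure TopSCC(S, d)
1  R ← S
2  for each Y ∈ 𝒴 do  R ← R \ (Fwd_{2d+1}(R ∩ Y) \ Y)
3  K ← Fwd_d(R) ∩ Bwd_d(R)
4  Q ← R \ Fwd_{d+1}(S \ K)
5  if Q = ∅ then return ∅ else return Bwd_d({Pick(Q)})
```

**Lemma 2 (Small Top SCCs).** *For $d\ge1$, $\mathsf{TopSCC}(S,d)$ takes $O(d\log n)$ symbolic steps and returns either $\emptyset$ or a top SCC of $G[S]$. It does not return $\emptyset$ if $G[S]$ has a top SCC with at most $d$ vertices.*

*Divide-and-Conquer.* Exchanging $\mathsf{Pre}$ and $\mathsf{Post}$ gives a procedure $\mathsf{BottomSCC}(S,d)$ with the same guarantee for bottom SCCs. Let $\mathsf{Split}(S)$ call both procedures for $d=1,2,4,\dots$ and return the first nonempty result. Lemma 2 and the following consequence are proved in Appendix A.

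**Theorem 3 (Splitting).** *For $S\ne\emptyset$, $\mathsf{Split}(S)$ returns an SCC $C$ of $G[S]$. It takes $O(\min(|C|,|S\setminus C|)\log n)$ symbolic steps if $C\ne S$, and $O(|S|\log n)$ if $C=S$.*

## 4 Graphs with Streett Objectives

*Finding Good End-Components.* The algorithm removes bad vertices, splits what remains, and continues with both parts. It applies unchanged to MDPs, so we analyze it in that generality.

```
Algorithm Good(S)
1  while Bad(S) ≠ ∅ do  S ← S \ Bad(S)
2  if S = ∅ then return ∅
3  C ← Split(S)
4  if C = S then return S
5  return Good(C) ∪ Good(S \ C)
```

**Proposition 4.** *In any MDP with $k$ pairs, $\mathsf{Good}(V)$ returns the union of all good end-components. It takes $O(n\log^2 n)$ symbolic steps and $O(n\log^2 n+nk)$ set operations, and it can be run with $O(\log n)$ stored sets.*

The term $nk$ comes from inspecting the $k$ pairs $O(n)$ times, as the algorithms of [8] also do. These inspections do not access the edges.

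*Winning Set.* For a graph we return the vertices that can reach $\mathsf{Good}(V)$. The proofs for this section are in Appendix B.

**Theorem 5 (Graphs).** *The winning set of a graph with a Streett objective can be computed deterministically in $O(n\log^2 n)$ symbolic steps, with $O(n\log^2 n+nk)$ set operations and $O(\log n)$ stored sets.*

## 5 Symbolic MEC Decomposition

This section is not needed for Streett objectives. Take $k=0$, so that every end-component is good. Once $S$ has no bad vertices, each bottom SCC of $G[S]$ is an end-component and needs no further work. This saves a logarithmic factor (proof in Appendix C).

```
Algorithm MEC
1  S ← V
2  loop
3      while Bad(S) ≠ ∅ do  S ← S \ Bad(S)
4      if S = ∅ then stop
5      C ← first nonempty BottomSCC(S, d) for d = 1, 2, 4, ...
6      output C;  S ← S \ C
```

**Theorem 6 (MECs).** *Algorithm $\mathsf{MEC}$ outputs exactly the MECs of the MDP. It takes $O(n\log n)$ symbolic steps and set operations and stores $O(\log n)$ sets.*

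## 6 MDPs with Streett Objectives

In an MDP, player 1 must reach the union $W$ of the good end-components with probability 1. We turn this into a second end-component problem by the familiar device of adding return edges.

*The Modified MDP.* Obtain $P'$ from $P$ by giving all vertices of $W$ to player 1 and adding all edges in $W\times V$. Equip $P'$ with the single pair $(V,W)$, so that an end-component of $P'$ is good exactly when it meets $W$.

We do not have to construct $P'$. In $P'$, the predecessors of a nonempty set $Z$ are $\mathsf{Pre}(Z)\cup W$. The successors of $Z$ are $V$ if $Z$ meets $W$, and $\mathsf{Post}(Z)$ otherwise.

```
Algorithm StreettMDP
1  W ← Good(V), run on P with the pairs (L_i, U_i)
2  return Good(V), run on P′ with the pair (V, W)
```

We obtain the main result (proof in Appendix D).

**Theorem 7 (MDPs).** *Algorithm $\mathsf{StreettMDP}$ returns the almost-sure winning set for the Streett objective. It takes $O(n\log^2 n)$ symbolic steps, hence $O(n\sqrt{m\log n})$, with $O(n\log^2 n+nk)$ set operations and $O(\log n)$ stored sets.*

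## 7 Conclusion

A small top or bottom SCC can be found from scratch with logarithmic overhead. This makes the bookkeeping of [8] unnecessary and brings the Streett problem within a factor $O(\log^2 n)$ of the lower bound of [4]. We leave open whether $O(n)$ steps suffice with $O(\log n)$ stored sets. We have not implemented the algorithms. Their practical cost will also depend on the sizes of the decision diagrams that represent the sets.

# Appendix

## A Details of Section 3: Divide-and-Conquer with Ruling Sets

*Proof (of Lemma 2).* After line 2, the set $R$ has two properties.

(R1) *$R$ meets every top SCC of $G[S]$.* This holds initially. A vertex $v$ removed in the round for $Y$ is reachable in $G[S]$ from some $u\in R\cap Y$, and $u$ survives that round. If $v$ lies in a top SCC, then $u$ lies in the same one.

(R2) *$\mathrm{dist}(u,v)>2d+1$ for all distinct $u,v\in R$.* By (1), choose $Y$ with $u\in Y$ and $v\notin Y$. Since $R$ only shrinks, $u$ was in $R\cap Y$ in the round for $Y$. That round would have removed $v$ if $\mathrm{dist}(u,v)\le 2d+1$.

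**Soundness.** Let $v\in Q$ and $C=\mathsf{Bwd}_d(\{v\})$. Consider any $x\in S$ with $\mathrm{dist}(x,v)\le d+1$. By line 4 we have $x\in K$, so there are $u,w\in R$ with $\mathrm{dist}(u,x)\le d$ and $\mathrm{dist}(x,w)\le d$. Then $\mathrm{dist}(u,v)\le2d+1$ and $\mathrm{dist}(u,w)\le2d$, and (R2) forces $v=u=w$. Hence
$$\mathrm{dist}(x,v)\le d\qquad\text{and}\qquad\mathrm{dist}(v,x)\le d .$$
The first inequality gives $\mathsf{Bwd}_{d+1}(\{v\})=C$. So no edge of $G[S]$ enters $C$, and $C$ is the set of all vertices that reach $v$ in $G[S]$. The second shows that $v$ reaches all of $C$. Thus $C$ is a top SCC.

**Completeness.** Let $C$ be a top SCC with $|C|\le d$. By (R1) there is $v\in R\cap C$, and
$$C\subseteq\mathsf{Fwd}_d(\{v\})\cap\mathsf{Bwd}_d(\{v\})\subseteq K .$$
Only vertices of $C$ reach $v$ in $G[S]$, so no vertex of $S\setminus K$ does. Hence $v\in Q$, and the result is nonempty.

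**Bound on symbolic steps.** The searches take at most $(2d+1)|\mathcal Y|+4d+1=O(d\log n)$ steps. ∎

*Proof (of Theorem 3).* Let $s$ be the least size of a top or bottom SCC of $G[S]$. By Lemma 2, $\mathsf{Split}(S)$ stops at some $d<2s$ and returns a top or bottom SCC $C$. The values of $d$ tried sum to less than $4s$, so it takes $O(s\log n)$ steps. Clearly $s\le|C|$.

Suppose $C\ne S$, and assume by symmetry that $C$ is a top SCC. Any vertex of $S\setminus C$ reaches a bottom SCC of $G[S]$ but cannot reach $C$. That bottom SCC lies in $S\setminus C$, so $s\le|S\setminus C|$. ∎

## B Details of Section 4: Graphs with Streett Objectives

*Proof (of Proposition 4).*

**Correctness.** We show by induction on $|S|$ that $\mathsf{Good}(S)$ returns the union of the good end-components contained in $S$. Line 1 removes no vertex of any of them, by Lemma 1(a). If line 4 returns $S$, then $S$ is itself a good end-component, by Lemma 1(b). In line 5, each end-component in $S$ is strongly connected and so lies within $C$ or within $S\setminus C$. Both sets are smaller than $S$, so the induction hypothesis applies.

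**Symbolic steps analysis.** Each call makes either no recursive call or two, on disjoint nonempty subsets of its argument. The leaves of the recursion therefore have disjoint nonempty arguments, and there are fewer than $2n$ calls. In each call, every evaluation of $\mathsf{Bad}$ but the last discards a vertex permanently. So $\mathsf{Bad}$ is evaluated at most $3n$ times.

For $\mathsf{Split}$ we use Theorem 3. The calls with $C=S$ are leaves and cost $O(n\log n)$ in total. For a call with $C\ne S$, charge $O(\log n)$ to each vertex in the smaller of $C$ and $S\setminus C$. Each time a vertex is charged, the set containing it shrinks by at least half. Thus it is charged at most $\log_2 n$ times, and the total is $O(n\log^2 n)$.

**Set operations and stored sets.** There are $O(1)$ set operations per symbolic step, $O(k)$ more per evaluation of $\mathsf{Bad}$, and $O(n\log n)$ to build $\mathcal Y$.

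To bound storage, accumulate the results of line 4 in one global set. In line 5, recurse on the smaller part and then continue the current call with the larger part. The recursion depth is then $O(\log n)$, and each level holds $O(1)$ sets. The family $\mathcal Y$ adds $O(\log n)$ sets. ∎

*Proof (of Theorem 5).* If a play $\omega$ in a graph satisfies the objective, then $\mathrm{Inf}(\omega)$ is a good end-component, reachable from the first vertex of $\omega$. Conversely, a path to a good end-component $X$ extends to a satisfying play by repeating a closed walk in $G[X]$ through all of $X$. So the winning set consists of the vertices that can reach $\mathsf{Good}(V)$. Finding them takes at most $n$ further $\mathsf{Pre}$ operations, and Proposition 4 gives the bounds. ∎

## C Details of Section 5: Symbolic MEC Decomposition

*Proof (of Theorem 6).*

**Correctness.** We show by induction that every set output is a MEC and that every MEC not yet output lies in $S$. Line 3 preserves this by Lemma 1(a).

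Consider the bottom SCC $C$ found in line 5. As $\mathsf{Bad}(S)=\emptyset$, every vertex of $C$ has a successor in $S$, and every random vertex of $C$ has all its successors in $S$. These successors lie in $C$ because $C$ is bottom. So $C$ is an end-component.

A MEC containing $C$ meets $S$, so it has not been output and therefore lies in $S$. Being strongly connected, it equals the SCC $C$. Any other MEC in $S$ is strongly connected and not contained in $C$, so it lies in $S\setminus C$. This completes the induction. When $S=\emptyset$, all MECs have been output.

**Symbolic steps analysis.** By Lemma 2, the search that returns $C$ stops at some $d<2|C|$ and takes $O(|C|\log n)$ steps. The sets output are disjoint, and $\mathsf{Bad}$ is evaluated $O(n)$ times. This gives $O(n\log n)$ symbolic steps and set operations. Only $O(1)$ sets are stored besides $\mathcal Y$. ∎

## D Details of Section 6: MDPs with Streett Objectives

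*Proof (of Theorem 7).*

**Correctness.** Let $A$ be the almost-sure winning set of $P$. By Proposition 4, $W$ is the union of the good end-components of $P$, and it suffices to show that $A$ is the union of the good end-components of $P'$. Let $p>0$ be the least positive transition probability of $P$, with $p=1$ if $V_R=\emptyset$. We use one observation.

(∗) *Let $T\subseteq Z\subseteq V$. Suppose that every vertex of $Z$ has a path to $T$ in $G[Z]$ and that no random vertex of $Z\setminus T$ has an edge leaving $Z$. Then from every vertex of $Z$, player 1 can reach $T$ almost surely while staying in $Z$.*

Indeed, let player 1 follow shortest paths to $T$ in $G[Z]$. The play stays in $Z$ until it reaches $T$. From any vertex of $Z$, it reaches $T$ within $n$ moves with probability at least $p^n$. This proves (∗).

*Every good end-component of $P'$ lies in $A$.* First let $X$ be a good end-component of $P$. Player 1 treats the vertices $x\in X$ in cyclic order forever. For each $x$, the play makes one move inside $X$, and player 1 then applies (∗) with $Z=X$ and $T=\{x\}$. Almost surely $\mathrm{Inf}(\omega)=X$. Hence $W\subseteq A$.

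Now let $Z$ be a good end-component of $P'$. It meets $W$, so in $P'$ each of its vertices has a path within $Z$ to $W$. Up to its first visit to $W$, this path uses only edges of $P$. The random vertices of $Z\setminus W$ are still random in $P'$, so their edges stay in $Z$. By (∗) with $T=Z\cap W$, player 1 reaches $W$ almost surely in $P$ and can then switch to a winning strategy. Thus $Z\subseteq A$.

*If $A\ne\emptyset$, then $A$ is a good end-component of $P'$.* Let $v\in A$ and fix an almost-sure winning strategy from $v$. Every vertex reached with positive probability lies in $A$: the strategy still wins almost surely after any history of positive probability, and the objective ignores finite prefixes. In particular, if $v$ is random, then all its successors lie in $A$.

At each visit to a random vertex, each outgoing edge is taken with probability at least $p$. So, almost surely, all successors of random vertices in $\mathrm{Inf}(\omega)$ lie in $\mathrm{Inf}(\omega)$. The subgraph induced by $\mathrm{Inf}(\omega)$ is always strongly connected and has an edge, and $\mathrm{Inf}(\omega)$ is almost surely good. Thus it is almost surely a good end-component, and the play visits $W$. Some finite path from $v$ to $W$ therefore has positive probability, and this path lies within $A$.

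Hence $A$ meets $W$, and every vertex of $A$ reaches $A\cap W$ within $A$. In $P'$, each vertex of $A\cap W$ has an edge to every vertex of $A$, itself included. So $A$ is strongly connected in $P'$ and has an edge. No random vertex has an edge leaving $A$, so $A$ is a good end-component of $P'$.

**Symbolic steps analysis.** A symbolic step in $P'$ costs at most one symbolic step in $P$ and $O(1)$ set operations. All bounds follow by applying Proposition 4 to the two runs of $\mathsf{Good}$. ∎
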